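\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\cN{\mathcal N}
\def\cS{\mathcal S}
\def\cB{\mathcal B}
\def\cL{\mathcal L}
\def\sD{\mathscr D}
\def\bE{\mathbf E}
\def\bx{\mathbf x}
\def\by{\mathbf y}
\def\bz{\mathbf z}
\def\bm{\mathbf m}
\def\bw{\mathbf w}
\def\br{\mathbf r}
\def\one{\mathbf 1}
\def\ii{\mathrm i}
\def\eps{\varepsilon}
\def\wto{\stackrel{w}{\longrightarrow}}
\newcommand{\nn}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Temporal Central Limit Theorem for Multidimensional Adding Machine:\\ a Necessary and Sufficient Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
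Let $T$ be the product of the von Neumann--Kakutani adding machines in pairwise coprime bases $p_1,\dots,p_s$. We show that the ergodic sums of the indicator of a box $[0,y_1)\times\dots\times[0,y_s)$ obey the temporal central limit theorem on almost every orbit if and only if the box is not a set of bounded remainder, that is, if and only if some $y_i$ is not $p_i$-rational. In that case, for almost all $\bx$,
\[
\frac{\sum_{k=-L}^{L-1}\one_{[0,\by)}(T^k\bx)-2Ly_1\cdots y_s}{\sqrt{2V(N)}}\;\wto\;\cN(0,1),
\]
where $L$ is uniform in $\{0,\dots,N-1\}$ and $V(N)$ is explicit and independent of $\bx$. One-sided sums are treated as well. For an arbitrary function of bounded variation we prove that the almost sure temporal central limit theorem holds exactly when $V_n=V(2^n)\to\infty$ and $\sum_n\exp(-\eps V_n/(V_n-V_{n-1}))<\infty$ for all $\eps>0$. This condition fails for a rectangle of unbounded remainder that is not anchored at the origin.
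\end{abstract}

\section{Introduction}

Fix pairwise coprime integers $p_1,\dots,p_s\ge2$, and put $p_0=p_1\cdots p_s$ and $P_\br=p_1^{r_1}\cdots p_s^{r_s}$ for $\br\in\ZZ_{\ge0}^s$. We identify $x=\sum_{j\ge1}x_jp^{-j}\in[0,1)$ with the $p$-adic integer $\sum_{j\ge1}x_jp^{j-1}$. The {\it adding machine} $T_p$ is then the addition of $1$. Let
\[
T\bx=(T_{p_1}x_1,\dots,T_{p_s}x_s),\qquad \bx\in[0,1)^s .
\]
The orbit of the origin is the Halton sequence. Up to a null set, $T$ is the ergodic rotation by $1$ of the group $\varprojlim\ZZ/p_0^n\ZZ$. The non-trivial characters $\chi_\xi$ of this group are indexed by
\[
\Xi=\{\xi\in\ZZ[1/p_0]\;|\;-1/2<\xi\le1/2,\ \xi\ne0\},
\]
and $\chi_\xi\circ T=e(\xi)\chi_\xi$, where $e(t)=\exp(2\pi\ii t)$. For a real square integrable function $f=\int f+\sum_{\xi\in\Xi}\hat f(\xi)\chi_\xi$ we set
\begin{equation}\label{defV}
S_L=\sum_{k=0}^{L-1}\Big(f\circ T^k-\int f\Big),\qquad
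c(\xi)=\frac{\hat f(\xi)}{e(\xi)-1},\qquad
V(N)=\sum_{\xi\in\Xi,\ |\xi|\ge1/N}|c(\xi)|^2 .
\end{equation}
When $f$ is the indicator of $[0,\by)=[0,y_1)\times\dots\times[0,y_s)$, the sum $S_L(\bx)$ is the {\it local discrepancy} of the first $L$ points of the orbit of $\bx$. Its symmetric version is
\[
\sD_{\by,\bx}(L)=\sum_{k=-L}^{L-1}\one_{[0,\by)}(T^k\bx)-2Ly_1\cdots y_s .
\]

Throughout, $\theta$ is uniformly distributed in $[0,1)$, and $\bE_\theta$ is the expectation in $\theta$. Following [DS], the sums $S_L$ obey the {\it temporal central limit theorem} (TCLT) on the orbit of $\bx$ if
\[
(S_{[\theta N]}(\bx)-A_N)/B_N\wto\cN(0,1)
\]
for some $A_N\in\RR$ and $B_N\to\infty$. These constants may depend on $\bx$.

Theorems of this kind originate in Beck's work [Be] on quadratic rotations; see also [DS], [BrUl]. For one-dimensional adding machines and a random endpoint $y$ they were obtained in [LeMe] and [AvCe].

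The result closest to ours is due to Levin [Le]. He takes distinct primes $p_i$ and assumes that, for some $\kappa>0$ and for {\it every} $i$, the $p_i$-ary digits $y_{i,j}$ of $y_i$ satisfy
\begin{equation}\label{Levin}
y_{i,j}\ge1,\quad \{p_i^jy_i\}\le1-\kappa\qquad\text{for a set of $j$ of positive lower density.}
\end{equation}
He proves that, for almost all $\bx$, the variable $\sD_{\by,\bx}([\theta N])$ divided by its own $L_2$-norm is asymptotically standard normal, and that this norm lies between two positive multiples of $\log^{s/2}N$.

We remove condition \eqref{Levin} and determine the norm asymptotically. Call a number {\it $p$-rational} if it belongs to $\ZZ[1/p]$. Let $\nn{t}$ be the distance from $t$ to $\ZZ$, and let
\[
\alpha_{i,0}=1,\quad \alpha_{i,j}=\nn{p_i^{j-1}y_i}\ \ (j\ge1),\qquad
\alpha_\br=\prod_{i=1}^s\alpha_{i,r_i},\qquad U(N)=\sum_{P_\br\le N}\alpha_\br .
\]

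\begin{theorem}\label{T1}
Let $s\ge1$, $\by\in(0,1]^s$ and $f=\one_{[0,\by)}$. If $y_i$ is $p_i$-rational for every $i$, then the sums $S_L$ and $\sD_{\by,\bx}(L)$ are bounded. In all other cases $V(N)\asymp U(N)\to\infty$, and for almost all $\bx$
\begin{align}
\big(S_{[\theta N]}(\bx)-\bE_\theta S_{[\theta N]}(\bx)\big)\big/\sqrt{V(N)}&\;\wto\;\cN(0,1),\label{one}\\
\sD_{\by,\bx}([\theta N])\big/\sqrt{2V(N)}&\;\wto\;\cN(0,1).\label{two}
\end{align}
The second moments of both quotients tend to $1$. If $\by\in\QQ^s$ and no $y_i$ is $p_i$-rational, then $V(N)\sim\gamma\log^sN$ with a constant $\gamma>0$.
\end{theorem}

Condition \eqref{Levin} gives $U(N)\asymp\log^sN$. So Theorem \ref{T1} contains the theorem of [Le], apart from the numerical values of the two constants. In general $U(N)$ may tend to infinity arbitrarily slowly.

Relation \eqref{one} is a case of a criterion valid for all real $f\in L_2$ with
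\begin{equation}\label{BV}
|\hat f(\xi)|\ll1/\mathrm{den}(\xi)\qquad(\xi\in\Xi),
\end{equation}
where $\mathrm{den}(\xi)$ is the reduced denominator of $\xi$. Every function of bounded variation in the sense of Hardy and Krause satisfies \eqref{BV} (see \S2.1). Put
\[
V_n=V(2^n),\qquad v_n=V_n-V_{n-1}.
\]

\begin{theorem}\label{T2}
Let $f$ satisfy \eqref{BV}. If
\begin{equation}\label{H}
V_n\to\infty\qquad\text{and}\qquad\sum_{n:\,v_n>0}\exp(-\eps V_n/v_n)<\infty\quad\text{for every }\eps>0,
\end{equation}
then \eqref{one} holds for almost all $\bx$, with convergence of second moments. If \eqref{H} fails, then for almost all $\bx$ there is no TCLT on the orbit of $\bx$, for any choice of $A_N$ and $B_N\to\infty$.
\end{theorem}

For $s=1$ and $f$ of bounded variation, \eqref{H} only says that $f-\int f$ is not an $L_2$-coboundary. In dimension two the series in \eqref{H} is a real restriction, and Theorem \ref{T1} does not extend to boxes in arbitrary position.

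\begin{theorem}\label{T3}
Let $(p_1,p_2)=(2,3)$. There is a rectangle $[u,u+1/2)\times[0,y)\subset[0,1)^2$ whose indicator has $V(N)\to\infty$, and hence unbounded remainder, but for almost all $\bx$ does not obey the TCLT on the orbit of $\bx$.
\end{theorem}

The proof is arranged as follows. In \S2.1 we estimate the variance for a box. In \S2.2 we bound the total weight of the non-degenerate linear relations between frequencies, with no loss depending on $N$. In \S2.3 this bound is turned into a comparison with a Gaussian process. Sufficiency of \eqref{H} is proved in \S2.4. There the Borel--Cantelli lemma is applied along the scale of the variance, and the maximal ergodic theorem covers the long periods during which the variance hardly changes. Necessity is proved in \S2.5 by a change of measure. The symmetric sums are treated in \S2.6, and Theorem \ref{T3} is proved in the Appendix.

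The computation of moments by the $S$-unit theorem goes back to [FuPe]; see also [ABT], [Le]. The use of moduli with small Carmichael function for sums of $S$-units is borrowed from [AHL] and [OPS]. Series like the one in \eqref{H} are familiar from the strong law of large numbers for summability methods [Hi]. Linear forms in logarithms are not needed.

\section{Proof of the Theorems}

\subsection{Beginning of the proof. The variance for a box}

Implied constants may depend on the bases, on $f$, and on parameters that are declared fixed. The letter $C$ denotes positive constants depending only on $p_0$. We write $\bE$ both for the integral over $\bx$ and for the expectation of auxiliary Gaussian variables.

Each $\xi\in\Xi$ equals $m/P_\br$, $m\in\ZZ$, for a unique coordinatewise smallest $\br$, which we call the {\it level} of $\xi$. Let $\mu_i\equiv m(P_\br/p_i^{r_i})^{-1}\pmod{p_i^{r_i}}$. Then $p_i\nmid\mu_i$ whenever $r_i\ge1$, and
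\begin{equation}\label{chi}
\chi_\xi(\bx)=\prod_{i=1}^se\Big(\mu_ip_i^{-r_i}\sum_{j\le r_i}x_{i,j}p_i^{j-1}\Big).
\end{equation}

\begin{lemma}\label{L1}
Let $f=\one_{[0,\by)}$, and let $\xi=m/P_\br\in\Xi$ have level $\br$. Then
\[
|\hat f(\xi)|\le p_0\alpha_\br/P_\br,\qquad |c(\xi)|\ll\alpha_\br/|m|,\qquad |c(1/P_\br)|\gg\alpha_\br .
\]
\end{lemma}

\begin{proof}
If $r_i\ge1$, the $i$-th factor of \eqref{chi} has zero integral over each $p_i$-adic interval of length $p_i^{1-r_i}$. Hence, with $z_i=\{p_i^{r_i-1}y_i\}$,
\begin{equation}\label{coef}
P_\br|\hat f(\xi)|=\prod_{r_i=0}y_i\prod_{r_i\ge1}\Big|\int_0^{p_iz_i}e(-\mu_i[t]/p_i)\,dt\Big| .
\end{equation}
The integral vanishes for $z_i=0$ and $z_i=1$, so its modulus is at most $p_i\nn{z_i}$.

If $m=1$, then $(\mu_i,p_i)=1$. As $z_i$ runs over $[0,1]$, the integral then moves with constant speed along a closed polygon whose $p_i$ vertices are distinct points of a circle. It is at the vertex $0$ only for $z_i=0,1$. So its modulus is $\gg\nn{z_i}$. It remains to use $|e(\xi)-1|\asymp|m|/P_\br$.
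\end{proof}

A function of bounded Hardy--Krause variation agrees almost everywhere with $\int\one_{[0,\by)}\,d\mu(\by)$ for a finite signed measure $\mu$ on $[0,1]^s$ (see [AiDi, Theorems 2 and 3]). The first bound of Lemma \ref{L1} is uniform in $\by$. Hence such a function satisfies $|\hat f(\xi)|\ll1/P_\br$, which implies \eqref{BV}.

\begin{lemma}\label{L2}
Let $f=\one_{[0,\by)}$, where some $y_i$ is not $p_i$-rational. Then, for large $N$ and $n$,
\[
V(N)\asymp U(N)\to\infty,\qquad \sum_{|\xi|\ge1/N}|c(\xi)|^{3/2}\ll V(N),\qquad v_n\ll V_n^{1-1/s},
\]
and \eqref{H} holds. If $\by\in\QQ^s$ and no $y_i$ is $p_i$-rational, then $V(N)\sim\gamma\log^sN$ with $\gamma>0$.
\end{lemma}

\begin{proof}
\textsf{Consider the lower bound.} If $\alpha_{i,j}<1/(2p_i)$, then $\alpha_{i,j+1}=p_i\alpha_{i,j}$. So the sum of $\alpha_{i,j}$ over a maximal run of such indices $j$ is at most $1$, and the run is preceded by an index with $\alpha_{i,j}\ge1/(2p_i)$. Therefore
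\[
A_i(J):=\sum_{j\le J}\alpha_{i,j}\ll\sum_{j\le J}\alpha_{i,j}^2 .
\]
An infinite run consists of zeros, so $A_i(J)\to\infty$ unless $y_i$ is $p_i$-rational. Thus $U(N)\to\infty$. Applying the last inequality in each coordinate in turn, and then Lemma \ref{L1}, we get
\[
U(N)\ll\sum_{P_\br\le N}\alpha_\br^2\ll1+V(N).
\]

\textsf{Consider the shell $N/2<P_\br\le N$.} Put $t=U(N)^{1/s}$. A line parallel to a coordinate axis contains at most one point of the shell. Hence the points with $A_i(r_i)\le t$ for all $i\ge2$ have total weight $\sum\alpha_\br\le t^{s-1}$. If $A_i(r_i)>t$, then $\alpha_\br$ is at most $1/t$ times the weight of the segment that goes from $\br$ in direction $i$ down to the hyperplane $r_i=0$. For given $i$ these segments are disjoint and lie in $\{P_\br\le N\}$, so such points have total weight at most $U(N)/t=t^{s-1}$. Thus
\[
U(N)-U(N/2)\le s\,U(N)^{1-1/s}.
\]
It follows that $U(N)^{1/s}-U(N/2)^{1/s}\le s$, and so $U(2^jN)\ll(j+1)^sU(N)$.

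\textsf{Consider the upper bounds.} Summing over $m$ in Lemma \ref{L1}, we obtain
\begin{gather*}
V(N)\ll\sum_{|\xi|\ge1/N}|c(\xi)|^{3/2}\ll\sum_\br\alpha_\br\min(1,N/P_\br)^{1/2}\ll\sum_{j\ge0}2^{-j/2}U(2^jN)\ll U(N),\\
v_n\ll\sum_{P_\br>2^{n-1}}\alpha_\br2^n/P_\br\ll\sum_{j\ge0}2^{-j}U(2^{n+j})^{1-1/s}\ll V_n^{1-1/s}.
\end{gather*}
For fixed $\eps$ we get $\exp(-\eps V_n/v_n)\ll(v_n/V_n)^2\ll\int_{V_{n-1}}^{V_n}t^{-1-1/s}dt$, which proves \eqref{H}.

\textsf{Consider $\by\in\QQ^s$.} For fixed $m$, the right side of \eqref{coef} is periodic in $\br$ once all $r_i$ are large, and $P_\br|e(m/P_\br)-1|\to2\pi|m|$. So the frequencies with numerator $m$ contribute $(\gamma_m+o(1))\log^sN$ to $V(N)$ for some $\gamma_m\ge0$. This contribution is $O(m^{-2}\log^s(N|m|))$ uniformly in $m$. By dominated convergence $V(N)/\log^sN\to\gamma=\sum_m\gamma_m$. If no $y_i$ is $p_i$-rational, then $\alpha_\br\gg1$, so $\gamma>0$.
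\end{proof}

For $s=1$ and any $f$ of bounded variation, the same computation gives $v_n\ll1$. Then \eqref{H} is equivalent to $\sum|c(\xi)|^2=\infty$, as stated in the Introduction.

\subsection{Diophantine estimates}

Let $\cS$ consist of $\infty$ and the primes dividing $p_0$, and let $\Gamma\subset\QQ_{>0}$ be the group generated by these primes. Every non-zero $\xi\in\ZZ[1/p_0]$ is uniquely the product of an element of $\Gamma$ and an integer $m(\xi)$ coprime to $p_0$. We need three known results. The second is the quantitative Subspace Theorem over $\QQ$ with exponent $1/2$.

\begin{known}[{[Ev1, Theorem 3]}]\label{TA}
For non-zero $\beta_1,\dots,\beta_d\in\QQ$, the equation $\beta_1w_1+\dots+\beta_dw_d=1$ has at most $(2^{35}d^2)^{d^3\#\cS}$ solutions in $\Gamma^d$ without vanishing subsums.
\end{known}

\begin{known}[{[Ev2]}]\label{TB}
Let $d\ge2$. For each $p\in\cS$, let $L_{1,p},\dots,L_{d,p}$ be integral linear forms in $d$ variables with determinant $\pm1$, whose coefficient vectors have Euclidean length at most $H$. Then the primitive vectors $\bz\in\ZZ^d$ of Euclidean length $|\bz|\ge H$ with
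\[
\prod_{p\in\cS}\prod_{j=1}^d|L_{j,p}(\bz)|_p<|\bz|^{-1/2}
\]
lie in at most $e^{Cd^2}$ proper subspaces of $\QQ^d$.
\end{known}

\begin{known}[{[APR, Theorem 3]}]\label{TC}
For every $X\ge100$ there is a positive integer $t\le(\log X)^{C\log\log\log X}$ such that the product of the primes $p$ with $(p-1)\mid t$ exceeds $X$.
\end{known}

Let $k\ge3$, let $M_1\ge\dots\ge M_k\ge1$ be integers, and put
\[
D=M_1/M_k,\qquad \cB=\{\bm\in\ZZ^k\;|\;M_j\le|m_j|<2M_j,\ (m_j,p_0)=1\text{ for all }j\}.
\]
For $0<\vartheta\le1$, call a set $E\subset\cB$ {\it $\vartheta$-thin} if
\begin{itemize}
\item[(a)] a point of $E$ is determined by any $k-1$ of its coordinates;
\item[(b)] for some $j\ge2$, at most $2\vartheta M_j$ points of $E$ have given coordinates $m_l$, $l\ne1,j$.
\end{itemize}
Note that (a) implies (b) with $\vartheta=1$.

\begin{lemma}\label{L3}
The set of $\bm\in\cB$ such that $\bm\cdot\bw=0$ for some $\bw\in\Gamma^k$ can be covered by $\vartheta_\nu$-thin sets $E_\nu$ with
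\[
\sum_\nu\vartheta_\nu^{1/k}\le e^{Ck^3}D^{1/(2k)} .
\]
\end{lemma}

\begin{proof}
We scale $\bw$ to be a primitive integer vector, and we bound the larger sum $\sum\vartheta_\nu^{1/(2k)}$. Put $u=\log(4M_1)$. Since $\log^2u\ll\sqrt u$ and $Ck\sqrt u\le u/(2k)+C^2k^3/2$, we have
\begin{equation}\label{few}
\exp\big(Ck\log^2(ku)\big)\le e^{C'k^3}M_1^{1/(2k)} .
\end{equation}

\textsf{Consider $\max w_j<(2kM_1)^{2k}$.} The number of such $\bw$ is at most the left side of \eqref{few}. For each of them take $E=\{\bm\in\cB\;|\;\bm\cdot\bw=0\}$, which satisfies (a). Let
\[
h(\bw)=\max_{j\ge2}\ \max(w_1,w_j)/\gcd(w_1,w_j),
\]
and let $j$ attain the maximum. When the $m_l$, $l\ne1,j$, are given, the pair $(m_1,m_j)$ lies in a progression whose step has maximum norm $h(\bw)$. So it takes at most $1+4M_1/h(\bw)$ values. Hence $E$ is $\vartheta$-thin with $\vartheta\le2D(1/M_1+1/h(\bw))$. Summing geometric series over the prime exponents of the ratios $w_j/w_1$, we find $\sum_\bw h(\bw)^{-1/(2k)}\le(Ck)^{Ck}$. Together with \eqref{few}, this gives the required bound for these sets.

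\textsf{Consider $\max w_j\ge(2kM_1)^{2k}$.} Put $z_j=m_jw_j/\gcd(\bm)$ and $Z=\max|z_j|\ge(2kM_1)^{2k}$. The $z_j$ have no common divisor and sum to zero. So $\bz=(z_2,\dots,z_k)$ is primitive, and $Z/\sqrt k\le|\bz|\le Z\sqrt k$.

For each $p\in\cS$ discard one of $z_1,\dots,z_k$ with the largest value of $|z_j|_p$. The other $k-1$ are linear forms in $\bz$ with determinant $\pm1$ and coefficient vectors of length at most $\sqrt k$. By the product formula, the double product of Theorem \ref{TB} is at most
\[
|m_1\cdots m_k|/Z\le k^{-k}Z^{-1/2}<|\bz|^{-1/2}.
\]
There are $k^{\#\cS}$ choices of the discarded indices. Therefore $\sum_{j\ge2}\beta_jm_jw_j=0$ for one of at most $e^{Ck^2}$ fixed primitive integer vectors $(\beta_2,\dots,\beta_k)$.

Apply Theorem \ref{TC} with $X=p_0(4M_1)^k$, and let $Q$ be the product of the primes $p\nmid p_0$ with $(p-1)\mid t$. Then $Q>(4M_1)^k$. The vector $\bw$ lies in one of at most $t^{k\#\cS}$ classes modulo $Q$, and this number is again at most the left side of \eqref{few}. For each class and each $(\beta_j)$ take
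\[
E=\Big\{\bm\in\cB\;\Big|\;\sum_{j\ge1}m_jw_j\equiv\sum_{j\ge2}\beta_jm_jw_j\equiv0\pmod Q\Big\}.
\]
The first congruence gives (a). Since $Q$ is squarefree and $(\beta_j)$ is primitive, some $\beta_j$ is coprime to a divisor $Q'\ge Q^{1/k}>4M_1$ of $Q$. Given the $m_l$, $l\ne1,j$, the second congruence determines $m_j$, and then the first determines $m_1$. So $E$ is $\vartheta$-thin with $\vartheta=1/(2M_j)\le D/M_1$. Another use of \eqref{few} completes the proof.
\end{proof}

Below, $\|c\|$ denotes the $\ell_2$-norm of a function $c$ on a countable set.

\begin{lemma}\label{L4}
Let $k\ge3$, and let $0\le c_j(\xi)\le\delta_j/|m(\xi)|$ for $\xi\in\ZZ[1/p_0]\setminus\{0\}$, $1\le j\le k$. Then
\[
{\sum}^*c_1(\xi_1)\cdots c_k(\xi_k)\le e^{Ck^4}\prod_{j=1}^k\delta_j^{1-2/k}\|c_j\|^{2/k},
\]
where ${\sum}^*$ runs over the solutions of $\xi_1+\dots+\xi_k=0$ without vanishing proper subsums.
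\end{lemma}

\begin{proof}
Put $u_j(m)=(\sum_{\gamma\in\Gamma}c_j(m\gamma)^k)^{1/k}$. By Theorem \ref{TA}, the solutions with given $m_j=m(\xi_j)$ are of the form $\xi_j=m_jw_j\gamma$, where $\gamma\in\Gamma$ and $\bw$ is one of at most $e^{Ck^4}$ vectors. By H\"older's inequality they contribute at most $e^{Ck^4}\prod u_j(m_j)$.

We split the vectors $\bm$ into the sets $\cB$, where the $M_j$ are powers of $2$. At the cost of a factor $k!$ we may assume $M_1\ge\dots\ge M_k$. We have
\[
\sum_{M_j\le|m|<2M_j}u_j(m)^k\le(\delta_j/M_j)^{k-2}\sigma_j(M_j),\qquad\text{where}\quad \sigma_j(M)=\sum_{M\le|m(\xi)|<2M}c_j(\xi)^2 .
\]

Let $E\subset\cB$ be $\vartheta$-thin, and let $n_j$ be the largest number of points of $E$ with a given $j$-th coordinate. Put $\Pi=M_1\cdots M_k$. By (a),
\[
n_1\le2^k\Pi/(M_1M_2),\qquad n_j\le2^k\Pi/(M_1M_j)\quad(j\ge2).
\]
As $k\ge3$, there is an index $j\ge2$ different from the one in (b). For this index the bound may be multiplied by $\vartheta$. Hence
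\[
n_1\cdots n_k\le2^{k^2}\vartheta\,\Pi^{k-2}\prod_{j\ge3}(M_j/M_1)\le2^{k^2}\vartheta\,\Pi^{k-2}/D .
\]
H\"older's inequality on $E$ now yields
\[
\sum_{\bm\in E}\prod_ju_j(m_j)\le\prod_j\big(n_j(\delta_j/M_j)^{k-2}\sigma_j(M_j)\big)^{1/k}
\le2^k(\vartheta/D)^{1/k}\prod_j\delta_j^{1-2/k}\sigma_j(M_j)^{1/k}.
\]
By Lemma \ref{L3}, the set $\cB$ contributes at most $e^{Ck^4}D^{-1/(2k)}\prod\delta_j^{1-2/k}\sigma_j(M_j)^{1/k}$.

When the ratios $M_j/M_{j+1}$ are fixed, the sum of $\prod\sigma_j(M_j)^{1/k}$ over $M_k$ is at most $\prod\|c_j\|^{2/k}$, again by H\"older's inequality. The sum of $D^{-1/(2k)}$ over all choices of these ratios is at most $(Ck)^k$.
\end{proof}

\subsection{Gaussian approximation}

Call $(\xi_1,\dots,\xi_k)\in\Xi^k$ a {\it relation} if $\xi_1+\dots+\xi_k\in\ZZ$. A relation is {\it minimal} if no proper non-empty part of it is a relation. It is {\it regular} if its index set can be split in exactly one way into pairs that are relations.

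\begin{lemma}\label{L5}
Let $0<\delta\le1$, and let $c_1,\dots,c_k$ be functions on $\Xi$ with $\|c_j\|\le1$ and $0\le c_j(\xi)\le1/|m(\xi)|$. The sum of $c_1(\xi_1)\cdots c_k(\xi_k)$ is at most $e^{Ck^4}\delta^{1/3}$ when it is taken
\begin{itemize}
\item[\rm(i)] over the minimal relations, if $k\ge3$ and $c_j(\xi)\le\delta/|m(\xi)|$ for at least one $j$;
\item[\rm(ii)] over the relations that are not regular, if $c_j(\xi)\le\delta/|m(\xi)|$ for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\xi_1+\dots+\xi_k=l$, so that $|l|\le k/2$. For $l=0$ we apply Lemma \ref{L4}. For $l\ne0$ we apply it to $k+1$ terms, where $c_{k+1}$ is the indicator of $\{-l\}$ and $\delta_{k+1}=k$.

(ii) Every relation splits into minimal ones of length at least $2$, and the index set has at most $k^k$ partitions. The sum over a part of length $2$ is at most $1$, by the Cauchy--Schwarz inequality. So (i) disposes of the relations with a minimal part of length at least $3$. Each remaining irregular relation has two different pairings. Then two pairs of the first pairing carry the same value of $|\xi|$, and the sum over these four entries is $O(\delta^2)$.
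\end{proof}

Let $g\mapsto\tilde g$ be a linear isometry from the real space $L_2$ into a space of centred, jointly Gaussian variables. Call a real function $g$ {\it $\ell$-small} if
\[
\bE g=0,\qquad\|g\|_2\le\ell^{1/20},\qquad|\hat g(\xi)|\le2^{-\ell/3}/|m(\xi)|\quad(\xi\in\Xi).
\]

\begin{lemma}\label{L6}
{\rm(i)} Let $\ell$ be large, let $0\le j\le\ell^{1/10}$, and let $g,g_1,\dots,g_j$ be $\ell$-small. Then
\[
\big|\bE(g_1\cdots g_je^{\ii g})-\bE(\tilde g_1\cdots\tilde g_je^{\ii\tilde g})\big|\le\exp(-\ell^{1/6}).
\]
{\rm(ii)} Let $g,h$ be real functions of mean zero and $L_2$-norm at most $1$, with disjoint spectra. If $|\hat g(\xi)|\le\delta/|m(\xi)|$ with $\delta\le1$, and $|\hat h(\xi)|\le1/|m(\xi)|$, then
\[
|\bE g^jh^k-\bE g^j\,\bE h^k|\le e^{C(j+k)^4}\delta^{1/3}.
\]
\end{lemma}

\begin{proof}
For finite Fourier sums, $\bE h_1\cdots h_k$ is the sum of $\prod\hat h_j(\xi_j)$ over all relations. For the functions in the lemma these sums converge absolutely for every $k$, by Lemma \ref{L5}(i) and the splitting into minimal relations. Hence the Fourier series converge in every $L_k$, and the formula remains valid.

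(i) By Wick's formula, $\bE\tilde h_1\cdots\tilde h_k$ is the same sum with each relation weighted by the number of its pairings. The two sums differ only on irregular relations. So for $\ell$-small $h_1,\dots,h_k$ and $k\le3\ell^{1/5}$, Lemma \ref{L5}(ii) gives
\begin{equation}\label{mom}
|\bE h_1\cdots h_k-\bE\tilde h_1\cdots\tilde h_k|\le k^k\ell^{k/20}e^{Ck^4}2^{-\ell/9}\le2^{-\ell/10}.
\end{equation}
Now take $k=[\ell^{1/5}]$, and replace the exponential by its Taylor polynomial of degree $k-1$. By \eqref{mom}, the two polynomial parts differ by at most $3\cdot2^{-\ell/10}$. By the Cauchy--Schwarz inequality, \eqref{mom} and Wick's formula,
\[
\frac{\bE|g_1\cdots g_jg^k|}{k!}\le\frac{2\big(2(j+k)\ell^{1/10}\big)^{(j+k)/2}}{k!}=\ell^{-k/20+o(k)}\le e^{-k},
\]
and the same bound holds for the Gaussian remainder.

(ii) The relations in which the frequencies of $g$ have an integer sum contribute exactly $\bE g^j\,\bE h^k$. Any other relation has a minimal part that involves both functions. This part has length at least $3$, because the spectra are disjoint and symmetric. So Lemma \ref{L5}(i) applies to it.
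\end{proof}

\subsection{Sufficiency in Theorem \ref{T2}}

Let $f$ satisfy \eqref{BV}. For a reduced fraction $\xi=m/P$ we have $|c(\xi)|\ll1/|m|\le1/|m(\xi)|$. Hence $V(N)\ll\sum_{P\in\Gamma\cap\ZZ}\min(1,N/P)$, and so $V_n\ll n^C$. Put
\begin{gather*}
G_n=\sum_{|\xi|\ge2^{-n}}c(\xi)\chi_\xi,\qquad R_n=\sum_{|\xi|<2^{-n}}\hat f(\xi)\chi_\xi,\qquad \rho_n(L)=\bE(G_n\cdot G_n\circ T^L),\\
\omega_n=\max_{l\ge1}v_l\,2^{-\max(l-n,0)},\qquad\kappa_n(t)=\min\big(1,2^{-n}/\nn{t}\big),\qquad K_N(t)=\frac1N\sum_{L=0}^{N-1}e(Lt).
\end{gather*}
The sequence $\omega_n$ is non-decreasing. The Fourier coefficients of $G_n$ and of $2^nR_n$ are $O(1/|m(\xi)|)$, and
\begin{equation}\label{dec}
S_L=G_n\circ T^L-G_n+\sum_{k=0}^{L-1}R_n\circ T^k,\qquad\|G_n\|_2^2=V_n,\qquad\|2^nR_n\|_2^2\ll\omega_n .
\end{equation}
The last bound follows from $\sum_{l>n}4^{n-l}v_l\le\omega_n$.

On an arc of $\RR/\ZZ$ of length $2^{d-n}$, $d\ge0$, the values $|\xi|\ge2^{-n}$ meet at most $d+2$ of the intervals $[2^{-l},2^{1-l})$, $l\le n$. Summing over $d$ with the weights $2^{-d}$, we get, uniformly in $t$,
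\begin{equation}\label{arc}
\sum_{|\xi|\ge2^{-n}}|c(\xi)|^2\kappa_n(\xi-t)\ll\omega_n .
\end{equation}
Since $\rho_n(L)=\sum_{|\xi|\ge2^{-n}}|c(\xi)|^2e(L\xi)$ and $|K_N|\le\kappa_n$ for $N\ge2^n$, this implies
\begin{equation}\label{rho}
\frac1N\sum_{L=0}^{N-1}\rho_n(L)^2\ll V_n\omega_n\qquad(N\ge2^n).
\end{equation}

If $V_n\to\infty$ and $v_n/V_n\to0$, then for large $n$
\begin{equation}\label{slow}
V_l\le2^{(l-n)/2}V_n\quad(l\ge n),\qquad\text{and hence}\qquad\omega_n=o(V_n).
\end{equation}
In this case the sets $I_\ell=\{n\;|\;2^\ell\le V_n<2^{\ell+1}\}$ are finite, and they are non-empty for large $\ell$.

For the rest of this subsection we assume \eqref{H}, which implies $v_n/V_n\to0$. Let
\[
n_\ell=\max I_\ell,\qquad\tau=\tau_\ell=\max(2^{-\ell}\omega_{n_\ell},\ \ell^{-1/30}).
\]
Then $\tau_\ell\to0$. We divide $I_\ell$ into $O(1/\tau)$ integer intervals $[a,b]$ with $V_b-V_a\le\tau2^\ell$, and call them {\it blocks}. A number $N$ {\it belongs} to the block $[a,b]$ if $2^a\le N<2^{b+1}$. Every large $N$ belongs to exactly one block, and $V(N)\sim V_a\asymp2^\ell$.

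\begin{lemma}\label{L7}
Suppose that a function $Z$ is attached to each block, and that $\|Z\|_{2q}\ll\sqrt{q\tau}$ uniformly in the block and in the integers $2\le q\le1/\tau$. Then $Z\to0$ almost everywhere as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Fix $\eta>0$, and take $q=[\eps/\tau]$ with $\eps=\eps(\eta)$ small. By Markov's inequality, the set $\{|Z|>\eta\}$ has measure at most $e^{-2q}$. The sum over the blocks of $I_\ell$ is $\ll\exp(-\eps/\tau_\ell)$. By the Borel--Cantelli lemma it suffices to show that $\sum_\ell\exp(-\eps2^\ell/\omega_{n_\ell})<\infty$.

Let the maximum defining $\omega_{n_\ell}$ be attained at $l=l(\ell)$. If $l\le n_\ell$, then $V_l<2^{\ell+1}$. If $l>n_\ell$, then $2^{l-n_\ell}\gg(V_l/2^\ell)^2\ge1$ by \eqref{slow}. In both cases
\[
2^\ell/\omega_{n_\ell}\gg(V_l/v_l)\max(2^\ell/V_l,\ V_l/2^\ell).
\]
As $V_l/v_l\ge1$, the terms with a given value of $l(\ell)$ add up to $O(\exp(-\eps'V_l/v_l))$, with $\eps'>0$ independent of $l$. It remains to apply \eqref{H}.
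\end{proof}

In the next two proofs, the error in Lemma \ref{L6}(i) is absorbed by the inequality
\begin{equation}\label{abs}
(q\tau)^q\ge e^{-1/\tau}\ge\exp(-\ell^{1/6}).
\end{equation}

\begin{lemma}\label{L8}
For each block, let $G$ be a real function obtained by deleting some terms of the series $G_a$ (possibly none), with $\|G_a-G\|_2\ll1$. Put $H=G_b-G$. Then almost everywhere
\[
\sup_{N\ge1}\Big(\frac1N\sum_{|L|<N}H^2\circ T^L\Big)^{1/2}+\sum_{|k|\le2^{b+1}}|R_b\circ T^k|=o(2^{\ell/2}).
\]
\end{lemma}

\begin{proof}
The functions $2^{-\ell/2}H$ and $2^{b-\ell/2}R_b$ are $\ell$-small, and their squared $L_2$-norms are $O(\tau)$. By Lemma \ref{L6}(i) and \eqref{abs}, their $L_{2q}$-norms are $O(\sqrt{q\tau})$ for $q\le1/\tau$. We estimate the first term by the maximal ergodic inequality in $L_q$, whose constant is at most $2$ for $q\ge2$. We estimate the second term by the triangle inequality. Now Lemma \ref{L7} applies.
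\end{proof}

By a {\it test function} we mean one of the non-negative functions $u^2$, $1+\cos\lambda u$, $1+\sin\lambda u$, where $\lambda\in\QQ$. Let $\bar F$ be the mean of $F$ with respect to $\cN(0,1)$. If the means of all test functions $F$ under a sequence of laws tend to $\bar F$, then these laws converge to $\cN(0,1)$ together with their second moments.

\begin{lemma}\label{L9}
Let $F$ be a test function, and let $[a,b]$ be the block to which $N$ belongs. Then, for almost all $\bx$,
\[
\frac1N\sum_{L=0}^{N-1}F\big(G_a(T^L\bx)/\sqrt{V_a}\big)\longrightarrow\bar F\qquad(N\to\infty).
\]
\end{lemma}

\begin{proof}
Fix $F$ and $\eta\in(0,1)$. Put
\[
M=[\eta2^a],\qquad g_k=G_a\circ T^k/\sqrt{V_a},\qquad Z=\frac1M\sum_{k=0}^{M-1}F(g_k)-\bar F .
\]
Let $Z'$ be the same expression with $\tilde g_k$ in place of $g_k$.

\textsf{Consider $Z'$.} Divide $\RR/\ZZ$ into $M$ equal arcs $J$. By \eqref{arc}, $\sum_{\xi\in J}|\hat g_0(\xi)|^2\ll\tau$. So for $P(t)=\sum_{0\le k<M}u_ke(kt)$ with real $u_k$ we have
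\[
\Big\|\sum_ku_kg_k\Big\|_2^2\ll\tau\sum_J\max_J|P|^2\le\tau\int_0^1\big(M|P|^2+2|PP'|\big)\,dt\ll\tau M\sum_ku_k^2 .
\]
Thus $(\tilde g_k)_{0\le k<M}$ is the image of a standard Gaussian vector under a linear map of norm $O(\sqrt{\tau M})$.

We use Gaussian concentration [Led]: a $\Lambda$-Lipschitz function $\Phi$ of a standard Gaussian vector satisfies $\|\Phi-\bE\Phi\|_q\ll\Lambda\sqrt q$. For trigonometric $F$ it gives $\|Z'\|_{2q}\ll\sqrt{q\tau}$. For $F(u)=u^2$ we apply it to $\Phi=(M^{-1}\sum\tilde g_k^2)^{1/2}$. Since $\bE\Phi^2=1$, we have $0\le1-\bE\Phi\le\operatorname{Var}\Phi\ll\tau$. So again
\[
\|Z'\|_{2q}\le\|\Phi-1\|_{4q}\|\Phi+1\|_{4q}\ll\sqrt{q\tau}\qquad(q\le1/\tau).
\]

\textsf{Consider $Z$.} Let $q\le1/\tau\le\ell^{1/30}$. The power $Z^{2q}$ is a linear combination whose coefficients have total modulus at most $4^q$. Its terms are either products of at most $4q$ of the $g_k$, or exponentials $e^{\ii g}$, where $g$ is a sum of at most $2q$ terms $\pm\lambda g_k$. All these $g_k$ and $g$ are $\ell$-small for large $\ell$. Lemma \ref{L6}(i) and \eqref{abs} therefore give $\|Z\|_{2q}\ll\sqrt{q\tau}$.

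By the maximal ergodic inequality for $T^M$, the same bound holds for
\[
Z^*=\sup_{n\ge1}\Big|\frac1n\sum_{j=0}^{n-1}Z\circ T^{jM}\Big|=\sup_{n\ge1}\Big|\frac1{nM}\sum_{L=0}^{nM-1}F(g_L)-\bar F\Big| .
\]
By Lemma \ref{L7}, $Z^*\to0$ almost everywhere. If $N\ge2^a$, then $nM\le N<(n+1)M$ with $n\ge[1/\eta]$. Since $F\ge0$, the average in the lemma equals $\bar F+O(\eta)+o(1)$ with an absolute implied constant. We let $\eta\to0$ along a sequence.
\end{proof}

Now we take $G=G_a$ in Lemma \ref{L8}. By \eqref{dec},
\[
S_L+G_b=G_a\circ T^L+H\circ T^L+\sum_{k=0}^{L-1}R_b\circ T^k .
\]
Lemmas \ref{L8} and \ref{L9} show that, for almost all $\bx$, the variable $(S_{[\theta N]}(\bx)+G_b(\bx))/\sqrt{V(N)}$ converges to $\cN(0,1)$ together with its second moment. Its mean then tends to $0$. This proves \eqref{one} and the first part of Theorem \ref{T2}.

\subsection{Necessity in Theorem \ref{T2}}

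If $V_n$ is bounded, then $S_L=G\circ T^L-G$ with $G=\lim G_n\in L_2$. By the ergodic theorem the law of $S_{[\theta N]}(\bx)$ converges for almost all $\bx$, which excludes a TCLT with $B_N\to\infty$. So let $V_n\to\infty$, and fix $\eps>0$ for which the series in \eqref{H} diverges.

\begin{lemma}\label{L10}
There are an infinite set $\cL$ of positive integers, distinct integers $n=n(\ell)$, and integers $q=q_\ell\to\infty$ $(\ell\in\cL)$ such that, with $\sigma^2=2qv_n$,
\[
q\le\log_2\ell,\qquad\sum_{\ell\in\cL}4^{-q_\ell}=\infty,\qquad\sigma^2\gg2^\ell,\qquad V_n\ll\sigma^2,\qquad\omega_n=o(\sigma^2).
\]
\end{lemma}

\begin{proof}
\textsf{Consider the case $v_n/V_n\to0$.} Let $n(\ell)\in I_\ell$ minimise $V_n/v_n$, and call the minimum $u_\ell$. Then $u_\ell\to\infty$, and
\[
\sum_{n\in I_\ell}\exp(-\eps V_n/v_n)\ll e^{-\eps u_\ell/2}\sum_{n\in I_\ell}v_n/V_n\le2e^{-\eps u_\ell/2}.
\]
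Put $q_\ell=[\eps u_\ell/3]$. Since $4^{-q_\ell}\ge e^{-\eps u_\ell/2}$, the series $\sum4^{-q_\ell}$ diverges. It still diverges after we drop the $\ell$ with $q_\ell>\log_2\ell$. Finally $\sigma^2\asymp V_n\asymp2^\ell$, and \eqref{slow} gives the last condition.

\textsf{Consider the opposite case.} There are arbitrarily large $n'$ with $v_{n'}\gg V_{n'}$. For each of them choose $n\ge n'$ that maximises $2^{-n}v_n$. Then $v_n\ge v_{n'}$, and $v_l\le2^{l-n}v_n$ for all $l\ge n'$. Hence
\[
\omega_n\le V_n\le V_{n'}+2v_n\ll v_n .
\]
Among these $n$ we choose distinct numbers $n(\ell)$ with $v_{n(\ell)}\ge2^\ell$, and we put $q_\ell=[\log_4\ell]$.
\end{proof}

For large $\ell\in\cL$ let $N=2^n$, and put
\[
Y=\frac{G_n-G_{n-1}}{\sqrt{v_n}},\qquad X_L=\frac{S_L+G_n}{\sigma},\qquad\beta_\ell=\frac{V_n}{\sigma^2},\qquad\phi(L)=\bE(Y\cdot Y\circ T^L),
\]
where $0\le L<N$. The function $\phi$ is an average of functions $\cos2\pi L\xi$ with $1/N\le|\xi|<2/N$. So $|\phi|\le1$, and $\phi(L)\ge0.7$ for $L\le N/16$. On the other hand $\bE_\theta\phi([\theta N])\le1/2$, because $|K_N(\xi)|\le1/(2N|\xi|)$. Hence
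\begin{equation}\label{nondeg}
\operatorname{Var}\phi([\theta N])\ge1/400 .
\end{equation}

Let $L,L'$ be independent and uniform in $\{0,\dots,N-1\}$. Let $\nu_{\ell,\bx}$ be the law of $(S_L(\bx)-S_{L'}(\bx))/\sigma$. Let $\mu_\ell$ be the convolution of $\cN(0,2\beta_\ell)$ with the law of $\phi(L)-\phi(L')$. The characteristic functions of these laws are
\[
\hat\nu_{\ell,\bx}(\lambda)=\Big|\frac1N\sum_{L=0}^{N-1}e^{\ii\lambda X_L(\bx)}\Big|^2,\qquad
\hat\mu_\ell(\lambda)=e^{-\beta_\ell\lambda^2}\Big|\frac1N\sum_{L=0}^{N-1}e^{\ii\lambda\phi(L)}\Big|^2 .
\]
We use the metric given by $d(\nu,\mu)^2=\int|\hat\nu(\lambda)-\hat\mu(\lambda)|^2e^{-\lambda^2/2}d\lambda$.

\begin{lemma}\label{L11}
For almost all $\bx$ we have $\liminf_{\ell\in\cL}d(\nu_{\ell,\bx},\mu_\ell)=0$.
\end{lemma}

\begin{proof}
Put $d_\ell(\bx)=d(\nu_{\ell,\bx},\mu_\ell)$ and $w_\ell=Y^{2q}/\bE Y^{2q}$. We first show that
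\begin{equation}\label{tilt}
\bE(w_\ell d_\ell^2)\to0 .
\end{equation}
By dominated convergence, it is enough to prove that $\bE\big(w_\ell|\hat\nu_{\ell,\bx}(\lambda)-\hat\mu_\ell(\lambda)|^2\big)\to0$ for fixed $\lambda$. By \eqref{dec} and Lemma \ref{L10}, the function $Y$ and every sum of at most four terms $\pm\lambda X_L$ are $\ell$-small. So Lemma \ref{L6}(i) allows us to replace $Y$ and $X_L$ by $\tilde Y$ and $\tilde X_L$.

We have $\bE X_LY=\phi(L)/\sqrt{2q}$. Therefore
\[
\tilde X_L=\phi(L)\tilde Y/\sqrt{2q}+X'_L,
\]
where the Gaussian vector $(X'_L)$ is independent of $\tilde Y$. By \eqref{dec}, uniformly in $L$ and $L'$,
\[
\bE X'_LX'_{L'}=\rho_n(L-L')/\sigma^2+o(1).
\]
Thus the variances are $\beta_\ell+o(1)$. By \eqref{rho} and Lemma \ref{L10}, the covariances tend to $0$ in mean square over $L,L'$. Computing the second moment, we get
\[
\frac1N\sum_{L=0}^{N-1}u_L\big(e^{\ii\lambda X'_L}-e^{-\beta_\ell\lambda^2/2}\big)\to0\quad\text{in }L_2,
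\]
uniformly in complex $u_L$ with $|u_L|\le1$.

Under the density $\tilde Y^{2q}/\bE\tilde Y^{2q}$, the vector $(X'_L)$ keeps its law and stays independent of $\tilde Y$. The variable $\tilde Y^2$ becomes chi-square with $2q+1$ degrees of freedom, so $|\tilde Y|/\sqrt{2q}\to1$ in probability. We condition on $\tilde Y$ and take $u_L=\exp(\ii\lambda\phi(L)\tilde Y/\sqrt{2q})$. The sign of $\tilde Y$ does not affect $|\sum u_L|$, and \eqref{tilt} follows.

Next, Lemma \ref{L6}(i) gives $\bE w_\ell^2\ll(4q-1)!!/((2q-1)!!)^2\ll4^q$. For $\ell'<\ell$ the corresponding functions $Y$ have disjoint spectra, so Lemma \ref{L6}(ii) gives
\[
|\bE w_\ell w_{\ell'}-1|\ll\exp(C\log^4\ell)\,2^{-\ell/9}.
\]
Choose finite sets $J\subset\cL$ with $\min J\to\infty$ and $\sum_{\ell\in J}4^{-q_\ell}\to\infty$, and put
\[
W=\sum_{\ell\in J}4^{-q_\ell}w_\ell\Big/\sum_{\ell\in J}4^{-q_\ell}.
\]
The last two estimates show that $\|W-1\|_2\to0$. Since $d_\ell\ll1$, we get from \eqref{tilt}
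\[
\bE\min_{\ell\in J}d_\ell^2=\bE\big(W\min_{\ell\in J}d_\ell^2\big)+o(1)\le\max_{\ell\in J}\bE(w_\ell d_\ell^2)+o(1)\to0 .
\]
Hence $\inf_{\ell\ge\ell_0}d_\ell=0$ almost everywhere, for each $\ell_0$.
\end{proof}

Suppose that $\bx$ is as in Lemma \ref{L11} and that the TCLT holds on its orbit. Then the Kolmogorov distance from the law of $S_{[\theta N]}(\bx)$ to $\cN(A_N,B_N^2)$ tends to $0$. So the Kolmogorov distance from $\nu_{\ell,\bx}$ to $\cN(0,b_\ell)$ tends to $0$, where $b_\ell=2B_N^2/\sigma^2$. The same holds in the metric $d$, by integration by parts in the identity
\[
d(\nu,\mu)^2=\sqrt{2\pi}\iint e^{-(u-u')^2/2}\,(\nu-\mu)(du)\,(\nu-\mu)(du').
\]
Hence $d(\cN(0,b_\ell),\mu_\ell)\to0$ along a subsequence.

Along a further subsequence, $b_\ell\to b\in[0,\infty]$, $\beta_\ell\to\beta<\infty$, and the law of $\phi(L)-\phi(L')$ tends to a law $\varrho$ on $[-2,2]$. Then $e^{-b\lambda^2/2}=e^{-\beta\lambda^2}\hat\varrho(\lambda)$ for $\lambda\ne0$. So $b<\infty$, and $\varrho$ is either normal or a point mass. The first is impossible because $\varrho$ has bounded support, and the second contradicts \eqref{nondeg}. Theorem \ref{T2} is proved. \qed

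\subsection{The end of the proof of Theorem \ref{T1}}

If every $y_i$ is $p_i$-rational, then the sums $S_L$ and $\sD_{\by,\bx}(L)$ are periodic in $L$, hence bounded. Otherwise Lemma \ref{L2} and Theorem \ref{T2} give all the assertions that do not concern $\sD_{\by,\bx}$.

The symmetric sums lead to bilinear averages, so the maximal ergodic theorem no longer applies to their main term. We replace the averaging kernel by a sharp cut-off and use the Rademacher--Menshov argument, as in [Ga].

We keep the blocks of \S2.4. Let $G$ consist of the terms of $G_a$ with $|c(\xi)|\ge4^{-\ell}$. By the bound for $\sum|c(\xi)|^{3/2}$ in Lemma \ref{L2}, the function $G$ has $O(16^\ell)$ terms, and $\|G_a-G\|_2\ll1$. Put $g=G/\|G\|_2$. Lemma \ref{L2} and \eqref{slow} give $\omega_a\ll V_a^{1-1/s}$. So by \eqref{arc}, uniformly in $t$,
\begin{equation}\label{arc2}
\sum_\xi|\hat g(\xi)|^2\kappa_a(\xi-t)\ll2^{-\ell/s}.
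\end{equation}

\begin{lemma}\label{L12}
Fix $k\ge1$ and $\eta>0$. Let $N$ run through the integers $[(1+\eta)^j]$, and let $g$ correspond to the block to which $N$ belongs. Then almost everywhere
\[
Q_N:=\frac1N\sum_{L=0}^{N-1}(g\circ T^L-g\circ T^{-L})^k
\]
tends to the $k$-th moment of $\cN(0,2)$.
\end{lemma}

\begin{proof}
We have $\|g\circ T^L-g\circ T^{-L}\|_2^2=2-2\rho_a(2L)/V_a+o(1)$. By \eqref{rho} and Lemma \ref{L6}(i), $\bE Q_N$ tends to the stated moment.

Expanding the power, we write
\[
Q_N-\bE Q_N=\sum_tK_N(t)\Psi_t,\qquad
\Psi_t=\sum\epsilon_1\cdots\epsilon_k\,\hat g(\xi_1)\cdots\hat g(\xi_k)\,\chi_{\xi_1}\cdots\chi_{\xi_k}.
\]
The last sum is over $\epsilon_j=\pm1$ and $\xi_j\in\Xi$ with $\sum\epsilon_j\xi_j\equiv t\pmod1$ and $\sum\xi_j\notin\ZZ$. Only $O(16^{k\ell})$ values of $t\in\RR/\ZZ$ occur. We have
\[
\Delta^2:=\sum_{\zeta\in\Xi}\Big(\sum_t\kappa_a(t)|\hat\Psi_t(\zeta)|\Big)^2
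\ll\sum_{\epsilon_1,\dots,\epsilon_k}\ \sum_{\xi_1,\dots,\xi_{2k}}\kappa_a\Big(\sum_{j\le k}\epsilon_j\xi_j\Big)\prod_{j\le2k}|\hat g(\xi_j)|,
\]
where $(\xi_1,\dots,\xi_{2k})$ runs over the relations with $\xi_1+\dots+\xi_k\notin\ZZ$. By Lemma \ref{L5}(ii), the irregular ones contribute $O(2^{-\ell/6})$. In a regular one, some index $j\le k$ is paired with an index greater than $k$. We sum over this $\xi_j$ first and use \eqref{arc2}. Thus
\[
\Delta^2\ll2^{-\ell/6}+2^{-\ell/s}.
\]

By Parseval's identity, for any family of functions $u_\nu$,
\begin{equation}\label{sq}
\sum_\nu|u_\nu(t)|\ll\kappa_a(t)\qquad\text{implies}\qquad\sum_\nu\Big\|\sum_tu_\nu(t)\Psi_t\Big\|_2^2\ll\Delta^2 .
\end{equation}
We use this twice. First, let $u_N(t)=K_N(t)-\one_{\{\nn{t}\le1/N\}}$. Then $|u_N(t)|\ll\min(N\nn{t},1/(N\nn{t}))$, so \eqref{sq} applies to the family indexed by our integers $N\ge2^a$.

Second, order the occurring $t$ with $\nn{t}\le2^{-a}$ by the size of $\nn{t}$. For $N\ge2^a$ the set $\{\nn{t}\le1/N\}$ is an initial segment of this list. It is a disjoint union of dyadic segments of distinct lengths, and there are $O(\ell)$ possible lengths. For each length, \eqref{sq} applies to the indicators of the dyadic segments of that length. Altogether
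\[
\Big\|\max_N|Q_N-\bE Q_N|\Big\|_2\ll\ell\Delta,
\]
where $N$ runs over our integers belonging to the block. Since $I_\ell$ has $O(\ell^{1/30})$ blocks, these norms are summable over all blocks. The lemma follows.
\end{proof}

With $H=G_b-G$ we have, as in \eqref{dec},
\[
\sD_{\by,\bx}(L)=G(T^L\bx)-G(T^{-L}\bx)+H(T^L\bx)-H(T^{-L}\bx)+\sum_{k=-L}^{L-1}R_b(T^k\bx).
\]
Also $\|G\|_2^2\sim V(N)$. Lemmas \ref{L8} and \ref{L12} and the method of moments give \eqref{two}, with convergence of second moments, along $N=[(1+\eta)^j]$. For almost all $\bx$ this holds for all rational $\eta>0$ at once.

An arbitrary $N$ lies between two consecutive terms $N'\le N\le N''$ of such a sequence, and $V(N')\sim V(N)\sim V(N'')$. For a test function $F$, the sum of $F(\sD_{\by,\bx}(L)/\sqrt{2V(N)})$ over $0\le L<N$ therefore lies between $N'(\bar F+o(1))$ and $N''(\bar F+o(1))$. Letting $\eta\to0$, we obtain Theorem \ref{T1}. \qed

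\section*{Appendix. Proof of Theorem \ref{T3}}

For $a\ge1$ and $b\ge0$, let $\overline{3^b}$ be the inverse of $3^b$ modulo $2^a$, and let $\overline{2^a}$ be the inverse of $2^a$ modulo $3^b$. Put
\[
\psi(a,b)=\overline{3^b}/2^a\equiv2^{-a}3^{-b}-\overline{2^a}/3^b\pmod1 .
\]
The first expression shows that
\begin{equation}\label{ps1}
\nn{\psi(a,b)}=2^{-a}\qquad\text{if }2^a\mid b .
\end{equation}
Suppose that $a$ is even and exactly divisible by $3^{b-2}$, where $b\ge2$. Then $2^a-1$ is exactly divisible by $3^{b-1}$, and the second expression gives
\begin{equation}\label{ps2}
\nn{\psi(a,b)}\ge2/9,\qquad\nn{\psi(a,b')}\le3^{-b'}\quad(0\le b'<b).
\end{equation}

\textsf{The construction.} Let $N_0=4$. At stage $h\ge1$ put $M=M_h=2^{2^h}$ and $b_1=2^{N_{h-1}}$. Given $b_j$ with $j<M$, choose a multiple $b_{j+1}>b_j$ of $b_1$ and a positive integer $d_j\equiv2\cdot3^{b_j-2}\pmod{2\cdot3^{b_j-1}}$ with
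\[
|d_j-(b_{j+1}-b_j)\log_23|<1/M .
\]
This is possible by Kronecker's theorem, since $\log_23$ is irrational. Put $d_M=2\cdot3^{b_M-2}$ and $a_j=d_j+\dots+d_M$.

Each $a_j$ is even and exactly divisible by $3^{b_j-2}$. We call $b_j$ the {\it partner} of $a_j$. All $a_j$ and $b_j$ exceed $N_{h-1}$. The numbers $2^{a_j}3^{b_j}$ differ from one another by factors smaller than $2$. So they lie in $(N_h/4,N_h]$ for some power $N_h$ of $2$. This completes stage $h$.

Let $A$ and $B$ be the sets of all the $a_j$ and of all the $b_j$ from all stages. Put
\[
u=\sum_{a\in A}2^{-a},\qquad y=\sum_{b\in B}3^{-b},\qquad f=\one_{[u,u+1/2)\times[0,y)} .
\]
Let $f_1$ and $f_2$ be the indicators of $[0,1/2)\times[0,y)$ and $[0,u)\times[0,y)$. Since $T_2$ maps $[0,u)$ onto $[1/2,1/2+u)$, formula \eqref{chi} gives, for $\xi=m/(2^i3^j)$ of level $(i,j)$,
\begin{equation}\label{rect}
\hat f(\xi)=\hat f_1(\xi)+\big(e(-m\psi(i,j))-1\big)\hat f_2(\xi).
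\end{equation}
Here $\psi(0,j)=0$, and $\hat f_1(\xi)=0$ for $i\ge2$. By Lemma \ref{L1}, $f$ satisfies \eqref{BV}.

\textsf{The lower bound.} We have $\nn{2^{a-1}u}\ge1/3$ for $a\in A$, and $\nn{3^{b-1}y}\ge1/3$ for $b\in B$. By Lemma \ref{L1}, \eqref{ps2} and \eqref{rect}, $|c(2^{-a}3^{-b})|\gg1$ whenever $b$ is the partner of $a$. Hence
\begin{equation}\label{jump}
V(N_h)-V(N_h/4)\gg M_h .
\end{equation}

\textsf{The upper bound.} Let $B_0=B\cup\{0\}$. For $i\ge1$ and $j\ge0$, let $a\in A$ and $b\in B_0$ be the least elements with $a\ge i$ and $b\ge j$. The weights in Lemma \ref{L1} for $f_2$ satisfy $\alpha_{1,i}\le2^{i-a}$ and $\alpha_{2,j}\le3^{j-b}$. Moreover $\psi(i,j)\equiv2^{a-i}3^{b-j}\psi(a,b)\pmod1$, and for $X>0$
\[
\sum_{|m|\ge X}m^{-2}\sin^2(\pi m\psi)\ll\min(\nn{\psi},1/X).
\]
So Lemma \ref{L1} and \eqref{rect} give, after summation of geometric series in $a-i$ and $b-j$,
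\[
V(N_h)\ll\sum_{b\in B_0}\min(1,N_h3^{-b})+\sum_{a\in A}\sum_{b\in B_0}\min\big(\nn{\psi(a,b)},\,N_h2^{-a}3^{-b}\big).
\]
The elements from stages after $h$ exceed $N_h$, so all terms involving them contribute $O(1)$. The first $h$ stages contain $O(M_h)$ elements, so the first sum is $O(M_h)$. The remaining terms of the double sum are of four kinds, where $b(a)$ denotes the partner of $a$.
\begin{itemize}
\item The terms with $b<b(a)$ give $O(1)$ for each $a$, by \eqref{ps2}.
\item The terms in which $b$ comes from a later stage than $a$ give $O(1)$ for each $b$, by \eqref{ps1}.
\item The terms in which $a$ and $b$ come from the same stage $h'<h$ number at most $\sum_{h'<h}M_{h'}^2\ll M_h$.
\item If $a$ and $b\ge b(a)$ both come from stage $h$, the term is at most $4\cdot3^{b(a)-b}$. These terms give $O(1)$ for each $a$.
\end{itemize}
Thus $V(N_h)\ll M_h$. Together with \eqref{jump}, this shows that $V_n\to\infty$ while $v_n/V_n$ does not tend to $0$. So \eqref{H} fails, and Theorem \ref{T2} excludes the TCLT for almost all $\bx$. Finally, the averages over $L$ of $\|S_L\|_2^2=\sum|c(\xi)|^2|e(L\xi)-1|^2$ tend to infinity, so the remainder is unbounded. \qed

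\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{LeMe}

\bibitem[AHL]{AHL} \'Ad\'am, Zs., Hajdu, L., Luca, F., Representing integers as linear combinations of $S$-units, Acta Arith., 138 (2009), 101--107.

\bibitem[APR]{APR} Adleman, L.M., Pomerance, C., Rumely, R.S., On distinguishing prime numbers from composite numbers, Ann. of Math., 117 (1983), 173--206.

\bibitem[ABT]{ABT} Aistleitner, C., Berkes, I., Tichy, R., On permutations of Hardy--Littlewood--P\'olya sequences, Trans. Amer. Math. Soc., 363 (2011), 6219--6244.

\bibitem[AiDi]{AiDi} Aistleitner, C., Dick, J., Functions of bounded variation, signed measures, and a general Koksma--Hlawka inequality, Acta Arith., 167 (2015), 143--171.

\bibitem[AvCe]{AvCe} Avdeeva, M., Cellarosi, F., Temporal central limit theorem for mixed-radix odometer discrepancy, arXiv:2610.34243.

\bibitem[Be]{Be} Beck, J., Randomness of the square root of $2$ and the giant leap, Parts 1 and 2, Period. Math. Hungar., 60 (2010), 137--242, and 62 (2011), 127--246.

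\bibitem[BrUl]{BrUl} Bromberg, M., Ulcigrai, C., A temporal central limit theorem for real-valued cocycles over rotations, Ann. Inst. Henri Poincar\'e Probab. Stat., 54 (2018), 2304--2334.

\bibitem[DS]{DS} Dolgopyat, D., Sarig, O., Temporal distributional limit theorems for dynamical systems, J. Stat. Phys., 166 (2017), 680--713.

\bibitem[Ev1]{Ev1} Evertse, J.-H., The number of solutions of decomposable form equations, Invent. Math., 122 (1995), 559--601.

\bibitem[Ev2]{Ev2} Evertse, J.-H., An improvement of the quantitative Subspace theorem, Compositio Math., 101 (1996), 225--311.

\bibitem[FuPe]{FuPe} Fukuyama, K., Petit, B., Le th\'eor\`eme limite central pour les suites de R.~C.~Baker, Ergodic Theory Dynam. Systems, 21 (2001), 479--492.

\bibitem[Ga]{Ga} Gaposhkin, V.F., Criteria for the strong law of large numbers for some classes of second-order stationary processes and homogeneous random fields, Theory Probab. Appl., 22 (1977), 286--310.

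\bibitem[Hi]{Hi} Hill, J.D., The Borel property of summability methods, Pacific J. Math., 1 (1951), 399--409.

\bibitem[Led]{Led} Ledoux, M., The Concentration of Measure Phenomenon, Amer. Math. Soc., Providence, 2001.

\bibitem[Le]{Le} Levin, M.B., Temporal central limit theorem for a multidimensional adding machine, Unif. Distrib. Theory, 20 (2025), no.~1, 178--223; arXiv:2001.00796.

\bibitem[LeMe]{LeMe} Levin, M.B., Merzbach, E., Central limit theorems for the ergodic adding machine, Israel J. Math., 134 (2003), 61--92.

\bibitem[OPS]{OPS} Ostafe, A., Pomerance, C., Shparlinski, I.E., Counting solvable $\mathcal S$-unit equations and linear recurrence sequences with zeros, arXiv:2503.03985.

\end{thebibliography}

\end{document}
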